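\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\stm}[1]{\vspace{4mm}\noindent\textbf{#1}}
\newcommand{\hd}[1]{\vspace{4mm}\noindent\textsc{#1}}

\begin{document}
\title{Random continued fractions with well-poised hypergeometric distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Letac and Piccioni (2012) found the laws of the random continued fractions attached to the paths of a graph governed by five parameters and by the symmetric group $\mathcal S_5$. We extend their theorem to seven parameters and to the Weyl group of type $E_6$. The new fractions are built from independent gamma variables whose shapes are indexed by the 27 lines of a cubic surface. Their law depends only on the end point of the path and is given by a very-well-poised Barnes integral. The only hypothesis is that the gamma variables exist. The beta-hypergeometric laws and their continued fractions are recovered when two parameters tend to infinity.
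\end{abstract}

\section{Introduction}
Let $(t)_n=t(t+1)\cdots(t+n-1)$, let $_2F_1$ be the Gauss hypergeometric function, and let $\gamma_p$ denote a gamma variable with shape $p>0$. The beta-hypergeometric law $BH(x_1|x_2x_3|x_4x_5)$ on $(0,1)$ has a density proportional to
$$y^{x_4+x_5-1}(1-y)^{x_1+x_3-1}\,{}_2F_1(x_3+x_4,x_3+x_5;x_2+x_3+x_4+x_5;y).$$
The pairs $x_2x_3$ and $x_4x_5$ are unordered. Letac and Piccioni (2012) consider the arrows
\begin{equation}x_1|x_2x_3|x_4x_5\ \longrightarrow\ x_5|x_1x_4|x_2x_3,\qquad\text{carrying } W=\gamma_{x_1+x_5}/\gamma_{x_2+x_3}.\tag{1}\end{equation}
Take an infinite path $\cdots\to v_1\to v_0$ along which all these laws exist, and let $W_1,W_2,\ldots$ be independent variables carried by its arrows. Their main result (Theorem 4.2 of the arXiv version) is
\begin{equation}\cfrac{1}{1+\cfrac{W_1}{1+\cfrac{W_2}{1+\cdots}}}\sim BH(v_0).\tag{2}\end{equation}

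We show that (2) is a boundary case of a theorem with two more parameters. The parameter space is
$$\Theta=\{\theta=(a,b,c,d,e,f;r,s)\in\mathbb R^8:\ a+b+c+d+e+f=r+s\}.$$
Write $\Gamma(t\pm i\zeta)=\Gamma(t+i\zeta)\Gamma(t-i\zeta)$, let $\omega$ be the measure $\dd\zeta/(2\pi|\Gamma(2i\zeta)|^2)$ on $(0,\infty)$, and put
$$w_\theta(\zeta)=\frac{\Gamma(a\pm i\zeta)\Gamma(b\pm i\zeta)\cdots\Gamma(f\pm i\zeta)}{\Gamma(r\pm i\zeta)\Gamma(s\pm i\zeta)},\qquad I(\theta)=\int w_\theta\,\dd\omega .$$
When $a,\ldots,f>0$, the \emph{well-poised distribution} $WP_\theta$ is the law on $(0,\infty)$ with density
\begin{equation}h_\theta(v)=\frac{\Gamma(a+b)\Gamma(a+c)}{\Gamma(b+c)I(\theta)}\,\frac{v^{b+c-1}}{(1+v)^{a+b}}\int{}_2F_1(c+i\zeta,c-i\zeta;b+c;-v)\frac{w_\theta(\zeta)\,\omega(\dd\zeta)}{\Gamma(a\pm i\zeta)},\tag{3}\end{equation}
provided that this function is nonnegative. Section 2 gives a definition by moments which also covers the other $\theta$. For example, if $V\sim WP_\theta$ with $\theta=(\frac12,\ldots,\frac12;\frac32,\frac32)$, then $\log(1+V)$ has density
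\begin{equation}t\mapsto\frac{15}{2\pi^4}\int_t^\infty\frac{u(3u-2t)}{\exp(u)-1}\,\dd u,\qquad t>0.\tag{4}\end{equation}

With independent gamma variables, define three random M\"obius maps of $(0,\infty)$:
$$D_{p,q}(x)=\frac{\gamma_p}{\gamma_q}\,x,\qquad L_{p,q}(x)=\frac{\gamma_p}{\gamma_q}(1+x),\qquad T_{t,p,q}(x)=\frac{1+x+\gamma_t/\gamma_q}{1+x+x\gamma_t/\gamma_p}.$$
In the last one the same $\gamma_t$ occurs twice. A product of random maps always means the composition of independent maps. For $\theta\in\Theta$ let $m=(a+b+c+d)/2$ and
\begin{align}
H_\theta&=L_{r-d,\,s-c}\ D_{r-c,\,s-b}\ T_{r-b,\,a+b,\,s-a}\ L_{r-a,\,a+c},\tag{5}\\
M\theta&=(s-m,\ r-m,\ m-d,\ m-c,\ m-b,\ m-a;\ m+f,\ m+e).\tag{6}
\end{align}
The shapes in (5) belong to a list of 27 linear forms: the sums of two of the six letters $a,\ldots,f$, and the differences $r-t$ and $s-t$, where $t$ is one of these letters. We call them \emph{the 27 forms}.

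\stm{Basic identity:} If the 27 forms are positive at $\theta$, and if $V\sim WP_\theta$ is independent of $H_\theta$, then
\begin{equation}H_\theta(V)\sim WP_{M\theta}.\tag{7}\end{equation}

\hd{The continued fractions.} Combined with permutations of the parameters, (7) generates a directed graph. Generically it has 2160 vertices, against 30 for (1). Our main result, Theorem 4.2, says that every infinite path whose gamma variables exist gives a continued fraction with law $WP_\theta$, where $\theta$ is the end point. The existence of the laws $WP$ along the path is part of the conclusion. The loops of the graph give a four-parameter family of fractions with independent and identically distributed levels, against two parameters for the loops of (1).

\hd{Earlier work.} The fractions (2) of period one and two are due to Asci, Letac and Piccioni (2008), and Hassairi and Masmoudi (2013) carried them over to symmetric matrices. The closest later result that we know is the stationary measure of the log-gamma polymer on a strip of width $N$, with $N+2$ parameters, found by Barraquand, Corwin and Yang (2024). See Barraquand (2024) and Bryc and Weso\l owski (2026) for other descriptions of it, and Barraquand and Ouyang (2025) for matrices. That recursion acts on a projective line only for $N\le4$. Width 3 gives fractions of the form (2). Width 4 gives iterations of maps $DT$ with six parameters, so the map $T$ is implicit in their model. Theorem 4.2 concerns different products and does not contain their theorem. To our knowledge the products (5) and the laws (3) have not been considered before.

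\hd{The tools.} The proof of (2) rests on Thomae's transformation of $_3F_2(1)$. Here $I(\theta)$ is an integral version of the very-well-poised series $_9F_8(1)$ of Bailey (1935). The $E_6$ symmetry of such functions is known: see van de Bult, Rains and Stokman (2007) and Green, Mishev and Stade (2018). We were led to (5) by viewing its factors as middle convolutions in the sense of Katz (1996), but the proofs do not use that theory. We never compute the law of $H_\theta(V)$ directly. We show that the two sides of (7) change in the same way under seven reflections of $\Theta$, and that this property determines them.

Section 2 studies the measures (3) and their behaviour under the reflections. Section 3 proves (7) on an open set of parameters. Section 4 introduces the graph and proves Theorem 4.2, which gives (7) in general. Section 5 derives (2) from Theorem 4.2.

\section{Well-poised distributions}
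\subsection{Classical integrals}
Let the $t_j$ have positive real parts, and let $t$ be the sum of those which occur in each formula. We use the Nassrallah--Rahman integral (see Neretin (2002), formula (0.4))
\begin{equation}\int\frac{\prod_{j=1}^5\Gamma(t_j\pm i\zeta)}{\Gamma(t\pm i\zeta)}\,\dd\omega=\frac{\prod_{j<k}\Gamma(t_j+t_k)}{\prod_j\Gamma(t-t_j)}\tag{8}\end{equation}
and its two limits (Wilson (1980))
\begin{equation}\int\prod_{j=1}^4\Gamma(t_j\pm i\zeta)\,\dd\omega=\frac{\prod_{j<k}\Gamma(t_j+t_k)}{\Gamma(t)},\qquad\int\prod_{j=1}^3\Gamma(t_j\pm i\zeta)\,\dd\omega=\prod_{j<k}\Gamma(t_j+t_k).\tag{9}\end{equation}
Put $\Phi_{p,q}(\zeta,v)={}_2F_1(p+i\zeta,p-i\zeta;q;-v)$. Euler's transformation reads
\begin{equation}\Phi_{p,q}(\zeta,v)=(1+v)^{q-2p}\,\Phi_{q-p,q}(\zeta,v).\tag{10}\end{equation}
For $a,b,c,l>0$ and real $\zeta,\eta$ we have (Neretin (2002), Lemmas 1.1a and 1.2b)
\begin{align}
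\int_0^\infty\frac{v^{b+c-1}}{(1+v)^{a+b}}\,\Phi_{c,b+c}(\zeta,v)\,\dd v&=\frac{\Gamma(b+c)\Gamma(a\pm i\zeta)}{\Gamma(a+b)\Gamma(a+c)},\tag{11}\\
\int_0^\infty v^{b+c-1}\Phi_{b+l,b+c}(\eta,v)\Phi_{c,b+c}(\zeta,v)\,\dd v&=\frac{\Gamma(b+c)^2\,\Gamma(l\pm i\eta\pm i\zeta)}{\Gamma(2l)\Gamma(b+l\pm i\eta)\Gamma(c\pm i\zeta)}.\tag{12}
\end{align}
Two signs $\pm$ indicate a product of four factors.

\stm{Lemma 2.1.} Let $q>0$ and $0<\rho<p$. There are constants $C,\kappa$ such that
$$|\Phi_{p,q}(\zeta,v)|\le C(1+\zeta)^\kappa|v|^{-\rho}\exp(\zeta|\arg v|)\qquad(\zeta\ge0,\ |\arg v|\le1).$$

\stm{Proof.} The Barnes representation is
$$\Phi_{p,q}(\zeta,v)=\frac{\Gamma(q)}{2\pi}\int_{\mathbb R}\frac{\Gamma(z)}{\Gamma(q-z)}\,\frac{\Gamma(p-z\pm i\zeta)}{\Gamma(p\pm i\zeta)}\,v^{-z}\,\dd y,\qquad z=\rho+iy.$$
By Stirling's formula, the modulus of the product of the two quotients is at most a polynomial in $|y|$ and $\zeta$ times $\exp(-\pi(|y|-\zeta)_+)$. Also $|v^{-z}|\le|v|^{-\rho}\exp(|y||\arg v|)$. Integrating in $y$ gives the bound. $\square$

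\stm{Lemma 2.2.} Let $v>0$. If $p>-1$ and $b,d,p+b,p+d>0$, then
\begin{multline}\int\Gamma(p\pm i\zeta)\Gamma(b\pm i\zeta)\Gamma(d\pm i\zeta)\,[\Phi_{p,p+b}(\zeta,v)-1]\,\dd\omega\\=\Gamma(p+b)\Gamma(p+d)\Gamma(b+d)\,[(1+v)^{-p-d}-1].\tag{13}\end{multline}
If $b,c,d,e>0$, there is a constant $C>0$ such that
\begin{equation}\int\prod_{t=b,c,d,e}\Gamma(t\pm i\zeta)\ \Phi_{c,b+c}(\zeta,v)\,\dd\omega=C\,{}_2F_1(c+d,c+e;b+c+d+e;-v).\tag{14}\end{equation}

\stm{Proof.} For $v<1$, expand $\Phi$ in powers of $v$ and integrate each term by (9), using $\Gamma(p\pm i\zeta)(p+i\zeta)_n(p-i\zeta)_n=\Gamma(p+n\pm i\zeta)$. Each term has a constant sign and the resulting series converges absolutely, which justifies the exchange. By Lemma 2.1 and (10), both sides are analytic for $|\arg v|<1$. $\square$

\subsection{Moments}
The function $I$ is holomorphic in its eight variables when $a,\ldots,f$ have positive real parts. It is a Barnes integral in $z=i\zeta$ with an exponentially decreasing integrand. It therefore has the usual meromorphic continuation, obtained by bending the contour so that it separates the poles $t+\mathbb N$ from the poles $-t-\mathbb N$, for $t=a,\ldots,f$. Hence
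\begin{equation}\mu_n(\theta)=\frac{I(a+n,b,c,d,e,f;r,s)}{(a+b)_n(a+c)_n\,I(\theta)},\qquad n=0,1,\ldots,\tag{15}\end{equation}
are meromorphic functions on the complexification of $\Theta$.

\stm{Definition.} We say that $WP_\theta$ exists if all the $\mu_n$ are holomorphic at $\theta$ and if there is a random variable $V\in(0,\infty)$ with $\E(1+V)^{-n}=\mu_n(\theta)$ for all $n$. Then $WP_\theta$ is the law of $V$.

\vspace{2mm}
By the Weierstrass theorem, a finite signed measure on $(0,\infty)$ is determined by the integrals of the functions $(1+v)^{-n}$. So this law is unique, and the next result shows that the definition agrees with (3).

\stm{Proposition 2.3.} Let $a,\ldots,f>0$. Then $\int v^t|h_\theta(v)|\,\dd v<\infty$ for $-b-c<t<a$, and $\int(1+v)^{-n}h_\theta(v)\,\dd v=\mu_n(\theta)$.

\stm{Proof.} The measure $w_\theta\,\dd\omega/\Gamma(a\pm i\zeta)$ has a density bounded by a polynomial times $\exp(-\pi\zeta)$. Lemma 2.1 gives $|h_\theta(v)|\le C_\rho v^{b+c-1-\rho}(1+v)^{-a-b}$ for every $\rho\in(0,c)$, which proves the first claim. The same bound allows us to use Fubini's theorem, and (11) with $a+n$ in place of $a$ gives the second. $\square$

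\vspace{2mm}
We write $\nu_\theta=h_\theta(v)\,\dd v$. Until Section 4 we only know that this is a signed measure of mass one.

\subsection{Seven reflections}
Consider the linear forms
\begin{gather*}\alpha_1=b-a,\quad\alpha_2=c-b,\quad\alpha_3=d-c,\quad\alpha_4=e-d,\quad\alpha_5=f-e,\\ \alpha_6=a+b+c-r=s-d-e-f,\qquad\alpha_7=r-s.\end{gather*}
On $\Theta$ they satisfy
\begin{equation}\alpha_1+2\alpha_2+3\alpha_3+2\alpha_4+\alpha_5+2\alpha_6+\alpha_7=0.\tag{16}\end{equation}
For $j\ne6$ let $\sigma_j$ exchange the two letters which occur in $\alpha_j$. Let
$$\sigma_6\theta=\theta+\tfrac12\alpha_6(\theta)\,(-1,-1,-1,1,1,1;1,-1).$$
Then $\sigma_j$ changes the sign of $\alpha_j$, adds $\alpha_j$ to $\alpha_k$ if $jk$ is an edge of the tree $\{12,23,34,45,36,67\}$, and preserves the other $\alpha_k$. The permutation $\tau=(1\,5\,7)(2\,4\,6)$ is an automorphism of this tree, and (6) gives $\alpha_{\tau(j)}(M\theta)=\alpha_j(\theta)$. All these maps preserve $r+s$, and $\theta$ is determined by $r+s$ and the $\alpha_j$. Therefore
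\begin{equation}\alpha_{\tau(j)}\circ M=\alpha_j,\qquad M\sigma_j=\sigma_{\tau(j)}M,\qquad M^3=1.\tag{17}\end{equation}

The group $\mathcal W$ generated by $M$ and the $\sigma_j$ permutes the 27 forms, and so it is finite. Indeed, $\sigma_6$ exchanges $a+b$ with $r-c$ and $d+e$ with $s-f$, does the same after any permutation of $abc$ or of $def$, and fixes the other 15 forms. For $M$, one computes
\begin{equation}\begin{aligned}H_{M\theta}&=L_{c+f,\,d+e}\ D_{d+f,\,s-f}\ T_{s-e,\,e+f,\,r-f}\ L_{r-e,\,s-d},\\ H_{M^2\theta}&=L_{b+c,\,a+d}\ D_{b+d,\,a+e}\ T_{b+e,\,c+d,\,a+f}\ L_{b+f,\,c+e},\end{aligned}\tag{18}\end{equation}
and each form occurs exactly once as a subscript in (5) and (18). The tree is the extended Dynkin diagram of $E_6$, and $\mathcal W$ is the Weyl group of order 51840 acting on the 27 lines. The proofs use only its finiteness.

The point $(1,1,1,1,1,1;3,3)$ is fixed by $\mathcal W$. Let $U$ be the set of $\theta\in\Theta$ whose whole orbit differs from this point by less than $1/10$ in every coordinate. Let $U_0$ consist of the $\theta\in U$ such that no $\alpha_j$ vanishes on the orbit of $\theta$. Both sets are open, nonempty and invariant, and the 27 forms are positive on them.

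Fix $\delta>0$, which is left out of the notation. With a variable $B$ of law $\mathrm{Beta}(p,\delta)$ on $(0,1)$, define
$$P_p(x)=Bx,\qquad Q_p(x)=\frac{Bx}{1+(1-B)x},\qquad R_p(x)=1-B+Bx.$$
For a map $F$ put $F^*(x)=1/F(1/x)$. Thus $Q_p$ multiplies $x/(1+x)$ by $B$, and $Q_p^*$ multiplies $1/(1+x)$ by $B$. If $F$ is a random map and $\nu$ a finite signed measure, $F\nu$ denotes the measure $\int\Pr(F(x)\in\cdot)\,\nu(\dd x)$. When $\delta=\alpha_j(\theta)>0$ we set
$$J_{1,\theta}=Q_{a+c},\qquad J_{3,\theta}=Q^*_{a+c},\qquad J_{6,\theta}=P_{r-a},$$
and $J_{j,\theta}$ is the identity map for $j=2,4,5,7$.

\stm{Theorem 2.4.} If $\theta\in U$ and $\delta=\alpha_j(\theta)>0$, then $\nu_{\sigma_j\theta}=J_{j,\theta}\,\nu_\theta$.

\stm{Proof.} For $j=2,4,5,7$ the moments (15) do not change. For $j=3$ they are multiplied by $(a+c)_n/(a+d)_n=\E B^n$, as required. For $j=1$, the binomial formula and (15) give
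$$\int\Big(\frac v{1+v}\Big)^n\nu_\theta(\dd v)=\frac{\int S_n\,w_\theta\,\dd\omega}{(a+b)_n(a+c)_nI(\theta)},$$
where $S_n=(a+b)_n(a+c)_n\,{}_3F_2(-n,a+i\zeta,a-i\zeta;a+b,a+c;1)$. This is the continuous dual Hahn polynomial, which is symmetric in $a,b,c$ (Wilson (1980)). Exchanging $a$ and $b$ thus multiplies these moments by $(a+c)_n/(b+c)_n=\E B^n$.

There remains $j=6$. Write $\theta'=\sigma_6\theta=(a',\ldots,f';r',s')$.

\hd{An invariant.} Let $\Pi(a,b,c)=\Gamma(a+b)\Gamma(a+c)\Gamma(b+c)$ and
$$K(\theta)=\frac{I(\theta)}{\Pi(a,b,c)\Pi(d,e,f)}.$$
We claim that $K(\theta')=K(\theta)$. This is a transformation of Bailey type, and we prove it by the double integral argument of Spiridonov (2003). Consider
$$\iint\frac{\prod_{t=a',b',c'}\Gamma(t\pm iy)}{\Gamma(r'\pm iy)}\ \Gamma(\tfrac\delta2\pm iy\pm i\zeta)\ \frac{\prod_{t=d,e,f}\Gamma(t\pm i\zeta)}{\Gamma(s\pm i\zeta)}\ \omega(\dd y)\,\omega(\dd\zeta).$$
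The integrand is nonnegative. Since $r'=a'+b'+c'+\delta$ and $s=d+e+f+\delta$, formula (8) evaluates either of the two inner integrals. The two results are
$$\Gamma(\delta)\frac{\Pi(a',b',c')}{\Pi(a,b,c)}I(\theta)\qquad\text{and}\qquad\Gamma(\delta)\frac{\Pi(d,e,f)}{\Pi(d',e',f')}I(\theta'),$$
which proves the claim. Now put $k=(c-a)/2$, $l=(c+a)/2$ and, for real $\eta$,
$$\theta_\eta=(l+i\eta,\,b,\,l-i\eta,\,d,e,f;r,s).$$
The same argument applies to $\theta_\eta$, since the integrand is still nonnegative. As $\sigma_6(\theta_\eta)=(\theta')_\eta$, we obtain $K((\theta')_\eta)=K(\theta_\eta)$.

\hd{A transform of $\nu_\theta$.} By (10), $\Phi_{k,b+c}=(1+v)^{a+b}\Phi_{b+l,b+c}$. Since $|k|<1/10$, Lemma 2.1 applies with $\rho=1/2$ and with $\rho=a+b-1/2$. It gives
\begin{equation}|\Phi_{k,b+c}(\eta,v)|\le C(1+\eta)^\kappa(v^{1/2}+v^{-1/2})\qquad(\eta\ge0,\ v>0).\tag{19}\end{equation}
Fubini's theorem, (3) and (12) now yield
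$$\int\Phi_{k,b+c}(\eta,v)\,\nu_\theta(\dd v)=\frac{\Gamma(a+b)\Gamma(b+c)}{\Gamma(b+l\pm i\eta)}\,\frac{I(\theta_\eta)}{I(\theta)}=\frac{K(\theta_\eta)}{K(\theta)}.$$
The right side is the same for $\theta$ and $\theta'$. So is $k$, while $b'+c'=r-a$. Moreover, for $B\sim\mathrm{Beta}(r-a,\delta)$ we have
$$\E\,\Phi_{k,r-a}(\eta,Bv)=\Phi_{k,b+c}(\eta,v).$$
This follows for $v<1$ from $\E B^n=(r-a)_n/(b+c)_n$, and for all $v>0$ by analyticity. Therefore the measure $\lambda=P_{r-a}\nu_\theta-\nu_{\theta'}$ annihilates $\Phi_{k,r-a}(\eta,\cdot)$ for every $\eta\ge0$.

\hd{Inversion.} The measure $\lambda$ has mass zero, and $|\lambda|$ integrates $v^{\pm1/2}$ by Proposition 2.3. Take (13) with $(p,b,d)$ replaced by $(k,r-a-k,n-k)$, where $n\ge1$, and integrate it against $\lambda$. The bound (19) for $\theta'$ justifies the exchange of the integrals. We get $\int(1+v)^{-n}\lambda(\dd v)=0$ for all $n$, and so $\lambda=0$. $\square$

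\section{Proof of the basic identity near the symmetric point}
\textsc{Exchange rules.} We first show how the maps $P,Q,R$ pass through the maps $D,L,T$. Between random maps, $\sim$ means equality in law.

\stm{Lemma 3.1.} For $t,p,q,\delta>0$ we have
\begin{align*}
P_pD_{p+\delta,q}&\sim D_{p,q}\sim D_{p+\delta,q}P_p,& P^*_qD_{p,q+\delta}&\sim D_{p,q}\sim D_{p,q+\delta}P^*_q,\\
D_{p+\delta,q}R_p&\sim Q^*_qD_{p,q+\delta},& D_{p,q+\delta}R^*_q&\sim Q_pD_{p+\delta,q},\\
T_{t,p+\delta,q}P^*_p&\sim R_tT_{t+\delta,p,q},& T_{t,p,q+\delta}P_q&\sim R^*_tT_{t+\delta,p,q},\\
T_{t+\delta,p,q}Q^*_t&\sim P_pT_{t,p+\delta,q},& T_{t+\delta,p,q}Q_t&\sim P^*_qT_{t,p,q+\delta},\\
P_pL_{p+\delta,q}&\sim L_{p,q},& P^*_qL_{p,q+\delta}&\sim L_{p,q}\sim L_{p,q+\delta}Q^*_q,\\
L_{p+\delta,q}P_p&\sim Q^*_qL_{p,q+\delta},& L_{p,q+\delta}Q_q&\sim Q_pL_{p+\delta,q}.
\end{align*}

\stm{Proof.} Take independent $\gamma_t,\gamma_p,\gamma_q,\gamma_\delta$. Each product above contains, for one $u\in\{t,p,q\}$, a gamma variable of shape $u+\delta$ and a $\mathrm{Beta}(u,\delta)$ variable. Realize them as $\gamma_u+\gamma_\delta$ and $\gamma_u/(\gamma_u+\gamma_\delta)$, which are independent. In each of the first four relations on the left, the sides then become the same function of $x$. These functions are, in order,
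$$\frac{\gamma_px}{\gamma_q},\qquad\frac{\gamma_\delta+\gamma_px}{\gamma_q},\qquad1+\frac{\gamma_t(1/\gamma_q-x/\gamma_p)}{1+x+x(\gamma_t+\gamma_\delta)/\gamma_p},\qquad\frac{\gamma_p(1+x+\gamma_t/\gamma_q)}{(\gamma_p+\gamma_\delta)(1+x)+\gamma_tx}.$$
The first four relations on the right follow by applying $*$, since $D^*_{p,q}\sim D_{q,p}$ and $T^*_{t,p,q}\sim T_{t,q,p}$. Finally let $S(x)=1+x$. The last two lines follow from the first two, because $L_{p,q}=D_{p,q}S$, $SP_p=R_pS$, $SQ_q=R^*_qS$ and $SQ^*_q=P^*_qS$. $\square$

\vspace{2mm}
Write (5) as $H_\theta=F^4_\theta F^3_\theta F^2_\theta F^1_\theta$, so that $F^1_\theta=L_{r-a,a+c}$ acts first.

\stm{Proposition 3.2.} Let $\theta\in U$ and $\delta=\alpha_j(\theta)>0$. Then
$$H_{\sigma_j\theta}\,J_{j,\theta}\sim J_{\tau(j),M\theta}\,H_\theta .$$
For $j=3,4,5$ we also have $F^1_{\sigma_j\theta}J_{j,\theta}\sim F^1_\theta$.

\stm{Proof.} Here are the factors of $H_\theta$ and of $H_{\sigma_j\theta}$. A dot marks a factor which does not change.
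$$\begin{array}{c|llll}
&F^1&F^2&F^3&F^4\\\hline
\theta&L_{r-a,a+c}&T_{r-b,a+b,s-a}&D_{r-c,s-b}&L_{r-d,s-c}\\\hline
\sigma_1\theta&L_{r-b,b+c}&T_{r-a,a+b,s-b}&D_{r-c,s-a}&\cdot\\
\sigma_2\theta&L_{r-a,a+b}&T_{r-c,a+c,s-a}&D_{r-b,s-c}&L_{r-d,s-b}\\
\sigma_3\theta&L_{r-a,a+d}&\cdot&D_{r-d,s-b}&L_{r-c,s-d}\\
\sigma_4\theta&\cdot&\cdot&\cdot&L_{r-e,s-c}\\
\sigma_5\theta&\cdot&\cdot&\cdot&\cdot\\
\sigma_6\theta&L_{b+c,r-b}&T_{a+c,r-c,s-a}&D_{a+b,s-b}&\cdot\\
\sigma_7\theta&L_{s-a,a+c}&T_{s-b,a+b,r-a}&D_{s-c,r-b}&L_{s-d,r-c}
\end{array}$$
Define $J^0,\ldots,J^4$ by the next table, where $1$ is the identity map.
$$\begin{array}{c|c|lllll}
j&\delta&J^0&J^1&J^2&J^3&J^4\\\hline
1&b-a&Q_{a+c}&Q_{r-b}&P^*_{s-b}&1&1\\
2&c-b&1&P^*_{a+b}&R_{r-c}&Q^*_{s-c}&1\\
3&d-c&Q^*_{a+c}&1&1&P_{r-d}&Q^*_{s-d}\\
4&e-d&1&1&1&1&P_{r-e}\\
5&f-e&1&1&1&1&1\\
6&a+b+c-r&P_{r-a}&Q^*_{r-b}&P_{r-c}&1&1\\
7&r-s&1&P_{s-a}&R^*_{s-b}&Q_{s-c}&Q_{s-d}
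\end{array}$$
In every row, and for $k=1,\ldots,4$, the relation
$$F^k_{\sigma_j\theta}\,J^{k-1}\sim J^k\,F^k_\theta$$
is either trivial or one of the rules of Lemma 3.1. We have $J^0=J_{j,\theta}$. We also have $J^4=J_{\tau(j),M\theta}$, because the forms $a+c$ and $r-a$ take at $M\theta$ the values $s-d$ and $r-e$. Composing the four relations gives the first claim. The second is the relation for $k=1$. $\square$

\hd{Uniqueness.} Call a family $(\lambda_\theta)_{\theta\in U_0}$ of finite signed measures on $(0,\infty)$ \emph{covariant} if $\lambda_{\sigma_j\theta}=J_{j,\theta}\lambda_\theta$ whenever $\alpha_j(\theta)>0$.

\stm{Lemma 3.3.} A covariant family of measures with mass zero and without atoms is zero.

\stm{Proof.} Let $\|\lambda\|=\sup_v|\lambda((0,v])|$. In a given orbit of the finite group $\mathcal W$, choose $\theta$ for which $\|\lambda_\theta\|$ is largest, and suppose that this norm is positive. The reflections $\sigma_2,\sigma_4,\sigma_5,\sigma_7$ do not change $\lambda_\theta$. We may therefore assume that $b<c$, $d<e<f$ and $s<r$. By (16), $\alpha_j(\theta)<0$ for some $j\in\{1,3,6\}$. Then $\lambda_\theta=J_{j,\theta'}\lambda_{\theta'}$ with $\theta'=\sigma_j\theta$.

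In one of the monotone coordinates $y=v/(1+v)$, $y=1/(1+v)$ or $y=v$, the map $J_{j,\theta'}$ is multiplication by a beta variable $B$. Let $\psi$ and $\psi'$ be the distribution functions of $\lambda_\theta$ and $\lambda_{\theta'}$ in this coordinate. They are continuous on $[0,\infty]$ and vanish at both ends. Their uniform norms are $\|\lambda_\theta\|$ and $\|\lambda_{\theta'}\|$, and $\psi(y)=\E\,\psi'(y/B)$. Take $y>0$ at which $|\psi|$ is largest. The quantity $|\psi'(y/B)|$ never exceeds $\|\lambda_\theta\|$, and it tends to zero with $B$. Hence $|\psi(y)|<\|\lambda_\theta\|$, a contradiction. $\square$

\vspace{2mm}
For a permutation $\pi$ of the four coordinates $c,d,e,f$, put
\begin{equation}H_{\theta,\pi}=F^4_{\pi\theta}\,F^3_{\pi\theta}\,F^2_{\pi\theta}\,F^1_\theta.\tag{20}\end{equation}

\stm{Theorem 3.4.} For $\theta\in U_0$ and every such $\pi$, we have $H_{\theta,\pi}\,\nu_\theta=\nu_{M\pi\theta}$.

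\stm{Proof.} Define $\lambda_{M\theta}=H_\theta\nu_\theta-\nu_{M\theta}$. These measures have mass zero, and they have no atoms since $H_\theta$ is injective. If $\alpha_j(\theta)>0$, then Theorem 2.4, Proposition 3.2 and (17) give
$$\lambda_{\sigma_{\tau(j)}M\theta}=H_{\sigma_j\theta}J_{j,\theta}\,\nu_\theta-\nu_{\sigma_{\tau(j)}M\theta}=J_{\tau(j),M\theta}\,\lambda_{M\theta}.$$
So the family is covariant, and Lemma 3.3 yields $H_\theta\nu_\theta=\nu_{M\theta}$. By Theorem 2.4 and the second claim of Proposition 3.2, the measure $F^1_\theta\nu_\theta$ is invariant under $\sigma_3,\sigma_4,\sigma_5$, and hence under $\pi$. Thus $H_{\theta,\pi}\nu_\theta=H_{\pi\theta}\nu_{\pi\theta}=\nu_{M\pi\theta}$. $\square$

\section{Random continued fractions with a well-poised distribution}
\subsection{The graph}
The moments (15) depend only on the \emph{vertex}
$$[\theta]=a\,|\,bc\,|\,def\,|\,rs,$$
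in which the order within each block is forgotten. Each pair $(\theta,\pi)$ defines an \emph{edge} from $[\theta]$ to $[M\pi\theta]$, which carries the random map (20). Following Letac and Piccioni, we call the edge \emph{acceptable} if its gamma variables exist, that is, if the nine shapes in (20) are positive.

A generic orbit of $\mathcal W$ gives $51840/24=2160$ vertices. An edge leaving a given vertex is specified by the order of $bc$, the order of $rs$, and the two letters which $\pi$ puts in the places of $c$ and $d$. This makes $2\cdot2\cdot12=48$ choices.

\subsection{The continued fraction of a path}
Consider an infinite path
\begin{equation}\cdots\to[\theta_n]\to\cdots\to[\theta_1]\to[\theta_0]\tag{21}\end{equation}
with acceptable edges $(\theta_n,\pi_n)$. Let $H_n=H_{\theta_n,\pi_n}$ be independent, and put $Z_n=H_1\circ\cdots\circ H_n$. Each $H_n$ is a decreasing M\"obius map with positive coefficients. It can therefore be written $H_n(v)=A_n+B_n/(C_n+v)$, where $A_n,B_n,C_n$ are positive rational functions of nine gamma variables. The limit of $Z_n(v)$ is the continued fraction
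\begin{equation}Z=A_1+\cfrac{B_1}{C_1+A_2+\cfrac{B_2}{C_2+A_3+\cfrac{B_3}{C_3+\cdots}}}.\tag{22}\end{equation}

We shall let the end point vary while keeping the pattern of the path. We have $\theta_{n-1}=\epsilon_nM\pi_n\theta_n$, where $\epsilon_n$ permutes letters within blocks. Keep all the $\epsilon_n$ and $\pi_n$ fixed, and replace $\theta_0$ by a variable $\theta$. Every shape along the path is then one of the 27 forms evaluated at $\theta$. Let $\mathcal C$ be the set of $\theta$ at which those forms which do occur are positive. This is an open convex cone, and it contains both $\theta_0$ and $U$.

\stm{Proposition 4.1.} For $\theta\in\mathcal C$, almost surely $Z_n(v)$ converges to a limit $Z\in(0,\infty)$, uniformly in $v\in[0,\infty]$. If $g$ is a bounded Lipschitz function of $\log v$, then $\theta\mapsto\E_\theta\,g(Z)$ is real analytic on $\mathcal C$.

\stm{Proof.} Use the distance $|\log x-\log y|$. The diameter $\Delta_n$ of $H_n([0,\infty])$ is at most that of the range of its factor $T_{t,p,q}$, which equals $\log(1+\gamma_t/\gamma_q)+\log(1+\gamma_t/\gamma_p)$. So $\Delta_n$ is integrable. By the theorem of Birkhoff (1957), $H_n$ is Lipschitz with constant $\chi_n=\tanh(\Delta_n/4)<1$. The compact intervals $Z_n([0,\infty])$ are nested, and
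\begin{equation}\operatorname{diam}Z_n([0,\infty])\le\chi_1\cdots\chi_{n-1}\Delta_n.\tag{23}\end{equation}
The $H_n$ have finitely many different laws, so the mean of the right side decreases geometrically. This proves the convergence.

For the analyticity we use complex weights, as in Peres (1991). Let $p_{n,\theta}$ be the joint density of the nine gamma variables of $H_n$. Fix $\theta^*\in\mathcal C$. For $\theta$ in a small complex neighbourhood $\mathcal N$ of $\theta^*$, the function $p_{n,\theta}$ is holomorphic in $\theta$ and has integral one. Put $\bar p_n=\sup_{\theta\in\mathcal N}|p_{n,\theta}|$. The function $(1+\Delta_n)\bar p_n$ is integrable, and $\bar p_n$ decreases to $p_{n,\theta^*}$ as $\mathcal N$ shrinks. There are finitely many different $\bar p_n$. By dominated convergence, we can choose $\mathcal N$, $\rho<1$ and $C$ so that, for all $n$,
$$\int\chi_n\bar p_n\le\rho,\qquad\int(1+\Delta_n)\bar p_n\le C.$$
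The functions $u_n(\theta)=\int g(Z_n(1))\,p_{1,\theta}\cdots p_{n,\theta}$ are holomorphic on $\mathcal N$. Since $\int p_{n+1,\theta}=1$, inequality (23) gives
$$|u_{n+1}-u_n|\le\int|g(Z_{n+1}(1))-g(Z_n(1))|\,\bar p_1\cdots\bar p_{n+1}\le\operatorname{Lip}(g)\,C^2\rho^{n-1}.$$
Thus $u_n$ converges uniformly on $\mathcal N$, and for real $\theta$ its limit is $\E_\theta\,g(Z)$. $\square$

\vspace{2mm}
We can now prove the main result.

\stm{Theorem 4.2.} Let (21) be any infinite path with acceptable edges. Then $WP_{\theta_0}$ exists, the continued fraction (22) converges almost surely, and
$$Z\sim WP_{\theta_0}.$$
That is, $\E(1+Z)^{-k}=\mu_k(\theta_0)$ for all $k$, with $\mu_k$ given by (15). If the first six coordinates of $\theta_0$ are positive, $Z$ has the density (3).

\stm{Proof.} The function $g(v)=(1+v)^{-k}$ is bounded and Lipschitz in $\log v$. Suppose first that the end point $\theta$ lies in $U_0$. Then all the $\theta_n$ lie in $U_0$, and Theorem 3.4 gives $\nu_\theta=Z_n\nu_{\theta_n}$. Since $\nu_{\theta_n}$ has mass one,
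$$\mu_k(\theta)-\E_\theta\,g(Z)=\int\E_\theta\,[g(Z_n(v))-g(Z)]\,\nu_{\theta_n}(\dd v).$$
There are finitely many different $\nu_{\theta_n}$, so their total variations are bounded. By (23) the right side tends to zero. Hence $\mu_k(\theta)=\E_\theta\,g(Z)$ on the open subset $U_0$ of $\mathcal C$.

By Proposition 4.1, $\E_\theta\,g(Z)$ extends holomorphically to a connected complex neighbourhood of the convex set $\mathcal C$. By the identity theorem, the meromorphic function $\mu_k$ coincides with it on this neighbourhood. In particular $\mu_k$ is holomorphic at $\theta_0$, with value $\E(1+Z)^{-k}$. The last assertion follows from Proposition 2.3. $\square$

\hd{Comments.} Suppose that the 27 forms are positive at $\theta$. Then all edges over the orbit of $\theta$ are acceptable, and since $M^3=1$ there is an infinite path ending at $[\theta]$. Add one edge to it and apply Theorem 4.2 to both paths. This shows that $H_{\theta,\pi}$ sends $WP_\theta$ to $WP_{M\pi\theta}$, which proves (7).

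The theorem allows the forms which the path does not use to be negative. Section 5 depends on this. Barraquand, Corwin and Yang (2024) also use continuation in the parameters to enlarge the range of a formula for a stationary measure.

\subsection{The Markov chain of a cycle}
\stm{Corollary 4.3.} Consider a cycle of acceptable edges from $[\theta]$ to itself, and let $G_1,G_2,\ldots$ be independent copies of the composition of its maps. The chain $V_n=G_n(V_{n-1})$ converges in law to $WP_\theta$ from every starting point, and $WP_\theta$ is its only stationary distribution.

\stm{Proof.} The variable $V_n$ has the law of $G_1\circ\cdots\circ G_n(V_0)$. By Theorem 4.2 for the periodic path, this converges almost surely to a variable $Z\sim WP_\theta$ which does not depend on $V_0$. Also $Z=G_1(Z')$, where $Z'\sim Z$ is independent of $G_1$. This is the contraction principle of Letac (1986). $\square$

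\hd{Period three.} The cycle $[\theta]\to[M\theta]\to[M^2\theta]\to[\theta]$ carries the maps (5) and (18). It has seven free parameters, and one period uses exactly one gamma variable for each of the 27 lines.

\hd{Period one.} Take
$$\theta=(a,b,c,t-a,t-b,a;\ t+c,t+a),\qquad\pi\theta=(a,b,t-a,t-b,a,c;\ t+c,t+a).$$
Then $M\pi\theta=(a,c,b,a,t-b,t-a;t+c,t+a)$, so the edge is a loop. Consequently $WP_\theta$ is the stationary law of
$$L_{b+c,\,2a}\ D_{a+c,\,t+a-b}\ T_{t+c-b,\,a+b,\,t}\ L_{t+c-a,\,a+c}$$
for all $(a,b,c,t)$ which make these shapes positive.

\hd{Exponential variables.} At $\theta=(\frac12,\ldots,\frac12;\frac32,\frac32)$ all the shapes equal one. Let us prove (4). Put
$$g_j(v)=\int\Gamma(\tfrac12\pm i\zeta)^3\,(\tfrac14+\zeta^2)^{-j}\,\Phi_{1/2,1}(\zeta,v)\,\dd\omega .$$
By (3), the density of $t=\log(1+V)$ is proportional to $g_2$. By (9) and (13), $g_0=1/(1+v)$. The hypergeometric equation gives $(v(1+v)g_{j+1}')'=-g_j$. Each $g_j$ is analytic at $0$, since its power series is dominated by that of $4^jg_0$, and it vanishes at infinity by Lemma 2.1. Integrating from $0$, we get
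$$\frac{\dd g_1}{\dd t}=-\frac{t}{\exp(t)-1},\qquad\frac{\dd g_2}{\dd t}=-g_1-\frac{t^2}{2(\exp(t)-1)}.$$
Hence $g_2=\frac12\int_t^\infty u(3u-2t)(\exp(u)-1)^{-1}\dd u$. Its integral over $t>0$ equals $\int_0^\infty u^3(\exp(u)-1)^{-1}\dd u=\pi^4/15$.

\section{The beta-hypergeometric limit}
We now recover the laws and the fractions of Letac and Piccioni, and then their theorem.

\stm{Proposition 5.1.} Let $a,b,c,d,e>0$ have sum $\Sigma$, and let
$$\theta=(a,b,c,d,e,2\Lambda-\Sigma;\Lambda,\Lambda).$$
As $\Lambda\to\infty$, the image of $\nu_\theta$ under $v\mapsto v/(1+v)$ tends to $BH(a|de|bc)$ in total variation.

\stm{Proof.} The ratio $\Gamma(t\pm i\zeta)/\Gamma(t)^2=\prod_{n\ge0}(1+\zeta^2/(t+n)^2)^{-1}$ increases to one as $t\to\infty$. So, up to a constant factor, $w_\theta$ tends to $w=\prod_{t=a,\ldots,e}\Gamma(t\pm i\zeta)$. For $\Lambda\ge\Lambda_0$ it is at most $\bar w=w\,\Gamma(\Lambda_0)^4/\Gamma(\Lambda_0\pm i\zeta)^2$. The measure $\bar w\,\dd\omega/\Gamma(a\pm i\zeta)$ has density $O(\zeta^{C-4\Lambda_0})$ at infinity, with $C$ independent of $\Lambda_0$. For large $\Lambda_0$, Lemma 2.1 thus permits dominated convergence in $\zeta$ and $v$. By (14), $h_\theta$ converges in $L^1$ to a multiple of
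$$v^{b+c-1}(1+v)^{-a-b}\,{}_2F_1(c+d,c+e;b+c+d+e;-v).$$
By Pfaff's transformation, the corresponding density of $y=v/(1+v)$ is proportional to $y^{b+c-1}(1-y)^{a+d-1}{}_2F_1(b+d,c+d;b+c+d+e;y)$. $\square$

\vspace{2mm}
Code each vertex of an infinite path of arrows (1) by an ordered tuple $x=(x_1,\ldots,x_5)$, where $x_2$ is the single letter of the preceding vertex and $x_5$ is that of the following one. The next tuple is then $x'=(x_5,x_1,x_4,x_2,x_3)$, up to the exchange of its last two entries. Put
$$u=(x_4+x_5)/2,\qquad N=\Lambda-u,\qquad z=x_1+x_2+x_3-N,$$
$$\theta^\Lambda(x)=(N-x_1,\ u,\ N-x_3,\ N-x_2,\ u,\ z;\ N+x_5,\ N+x_4).$$
The vertex $[\theta^\Lambda(x)]$ does not change when $x_4$ and $x_5$ are exchanged.

\stm{Proposition 5.2.} Let $Y$ be any of the continued fractions (2), and let $x$ code the vertex $v_1$. For large $\Lambda$, the map $\theta^\Lambda$ sends the path $\cdots\to v_2\to v_1$ to a path with acceptable edges. If $Z^\Lambda$ is the continued fraction of the new path, and $\gamma_{x_1+x_5}$ is independent of it, then $(1+\gamma_{x_1+x_5}Z^\Lambda/\Lambda)^{-1}$ tends to $Y$ in law.

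\stm{Proof.} For any tuple $x$ of the path, use the edge with
$$\pi\theta^\Lambda(x)=(N-x_1,\ u,\ z,\ u,\ N-x_3,\ N-x_2;\ N+x_5,\ N+x_4).$$
Let $u',N',z'$ refer to $x'$. In (6) we have $m=u+u'$, and
$$M\pi\theta^\Lambda(x)=(N'-x_5,\ N'-x_4,\ u',\ N'-x_1,\ u',\ z';\ N'+x_3,\ N'+x_2).$$
This represents $[\theta^\Lambda(x')]$. Up to bounded terms in the large shapes, the map on this edge is
$$H=L_{\Lambda,2\Lambda}\ D_{2\Lambda,\Lambda}\ T_{\Lambda,\Lambda,x_1+x_4}\ L_{x_1+x_5,2\Lambda}.$$
The two bounded shapes, $x_1+x_5$ and $x_1+x_4=x'_2+x'_3$, occur in $Y$ and are positive. Only finitely many tuples occur, so all the edges are acceptable for large $\Lambda$. Since $\gamma_p/p\to1$ in probability,
$$\frac{H(\Lambda\xi)}{\Lambda}\ \longrightarrow\ \frac1{\gamma_{x_1+x_4}(1+\gamma_{x_1+x_5}\xi)}$$
in law, as random M\"obius maps. In a composition of these limit maps, the variable $\gamma_{x'_2+x'_3}$ from one map and the variable $\gamma_{x'_1+x'_5}$ from the following map form the ratio $W$ of (1). So their compositions give the convergents of (2).

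For fixed $n$, the variable $Z^\Lambda/\Lambda$ lies between the images of $0$ and $\infty$ under the first $n$ rescaled maps. Let $\Lambda\to\infty$ and then $n\to\infty$. The two bounds have the same limit because the fraction (2) converges, and the result follows. $\square$

\hd{Derivation of (2).} Let $x_1,\ldots,x_5>0$ have sum $\Sigma$. The substitution $x\mapsto x'$ has order five. Lift the periodic path ending at $x$ as above, and add one more edge. For this edge, exchange $b$ and $c$ in $\theta^\Lambda(x)$ and choose $\pi$ so that
$$\pi\theta=(N-x_1,\ N-x_3,\ z,\ N-x_2,\ u,\ u;\ N+x_5,\ N+x_4).$$
Now $m=N$ and $M\pi\theta=(x_4,x_5,x_2,2\Lambda-\Sigma,x_3,x_1;\Lambda,\Lambda)$. With the same convention on large shapes, the map is
$$H=L_{x_2+x_5,2\Lambda}\ D_{2\Lambda,x_3+x_4}\ T_{x_3+x_5,2\Lambda,x_1+x_4}\ L_{x_1+x_5,\Lambda},$$
and
$$\frac{H(\Lambda\xi)}{1+H(\Lambda\xi)}\ \longrightarrow\ \cfrac1{1+\cfrac{\gamma_{x_3+x_4}/\gamma_{x_2+x_5}}{1+\cfrac{\gamma_{x_3+x_5}/\gamma_{x_1+x_4}}{1+\gamma_{x_1+x_5}\xi}}}.$$
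These are the next three levels of the periodic fraction (2), whose path now ends at $x'''=x_4|x_3x_1|x_5x_2$. Theorem 4.2, Proposition 5.1 and the limiting argument above show that this fraction has law $BH(x_4|x_3x_1|x_5x_2)$.

Thus (2) holds for these paths of period five. Comparing two consecutive end points, we find that $y\mapsto1/(1+Wy)$ sends $BH(x)$ to $BH(x')$ when all the $x_j$ are positive. In Mellin form this is an identity between meromorphic functions of $x$, so the positivity restriction can be removed. It is the basic identity of Letac and Piccioni, and its iteration gives (2) for all paths, as in their paper.

\section{References}
\setlength{\parindent}{0pt}\setlength{\parskip}{2mm}

\textsc{Asci, C., Letac, G. and Piccioni, M.} (2008) `Beta-hypergeometric distributions and random continued fractions', \textit{Statist. Probab. Lett.} \textbf{78}, 1711--1721.

\textsc{Bailey, W. N.} (1935) \textit{Generalized Hypergeometric Series}, Cambridge University Press.

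\textsc{Barraquand, G.} (2024) `Integral formulas for two-layer Schur and Whittaker processes', arXiv:2409.08927.

\textsc{Barraquand, G., Corwin, I. and Yang, Z.} (2024) `Stationary measures for integrable polymers on a strip', \textit{Invent. Math.} \textbf{237}; arXiv:2306.05983.

\textsc{Barraquand, G. and Ouyang, Z.} (2025) `Stationary inverse-Wishart polymers', arXiv:2511.14375.

\textsc{Birkhoff, G.} (1957) `Extensions of Jentzsch's theorem', \textit{Trans. Amer. Math. Soc.} \textbf{85}, 219--227.

\textsc{Bryc, W. and Weso\l owski, J.} (2026) `Stationary measures for log-gamma polymer on a strip and in half-space', arXiv:2607.17030.

\textsc{van de Bult, F. J., Rains, E. M. and Stokman, J. V.} (2007) `Properties of generalized univariate hypergeometric functions', \textit{Comm. Math. Phys.} \textbf{275}, 37--95.

\textsc{Green, R. M., Mishev, I. D. and Stade, E.} (2018) `Coxeter group actions and limits of hypergeometric series', arXiv:1812.11676.

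\textsc{Hassairi, A. and Masmoudi, M.} (2013) `Beta-hypergeometric probability distribution on symmetric matrices', arXiv:1302.3514.

\textsc{Katz, N. M.} (1996) \textit{Rigid Local Systems}, Princeton University Press.

\textsc{Letac, G.} (1986) `A contraction principle for certain Markov chains and its applications', \textit{Contemp. Math.} \textbf{50}, 263--273.

\textsc{Letac, G. and Piccioni, M.} (2012) `Random continued fractions with beta-hypergeometric distribution', \textit{Ann. Probab.} \textbf{40}, 1105--1134; arXiv:1004.1192.

\textsc{Neretin, Yu. A.} (2002) `Beta-integrals and finite orthogonal systems of Wilson polynomials', \textit{Sb. Math.} \textbf{193}; arXiv:math/0206199.

\textsc{Peres, Y.} (1991) `Analytic dependence of Lyapunov exponents on transition probabilities', \textit{Lecture Notes in Math.} \textbf{1486}, 64--80.

\textsc{Spiridonov, V. P.} (2003) `Theta hypergeometric integrals', \textit{Algebra i Analiz} \textbf{15}, no. 6, 161--215.

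\textsc{Wilson, J. A.} (1980) `Some hypergeometric orthogonal polynomials', \textit{SIAM J. Math. Anal.} \textbf{11}, 690--701.

\end{document}
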